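\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title[Thue-Morse polynomials and convexity]{Generalized Thue-Morse polynomials and Sturmian maximization: a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_q(n)$ be the digit sum of $n$ in base $q\ge 2$. Fan, Schmeling and Shen proved that the polynomials $\sum_{n<N}e^{2\pi i(cS_q(n)+nx)}$ are uniformly $O(N^{\gamma(c)})$ at the critical exponent $\gamma(c)$, that this exponent is given by a unique maximizing measure, which is $q$-Sturmian, and that this measure is periodic except for a zero-dimensional set of parameters $c$. We give a short self-contained proof, the same for all $q$ and $c$, with no numerical verification. An average against the Fej\'er kernel shows that a sub-action can be chosen as the logarithm of a norm on the plane, and the Sturmian condition follows from the convexity of this norm.
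\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Fix an integer $q\ge 2$ and a parameter $c\in[0,1)$. Write $e(x)=e^{2\pi ix}$, and let $S_q(n)$ be the digit sum of $n$ in base $q$. The {\em generalized Thue-Morse trigonometric polynomials} are the functions
$$
\sigma_N(x):=\sum_{n=0}^{N-1}e(cS_q(n)+nx)\qquad(N\ge1)
$$
on $\T=\R/\Z$. Their growth is measured by the {\em Gelfond exponent}
$$
\gamma(c):=\inf\{\gamma:\ \|\sigma_N\|_\infty=O(N^\gamma)\}.
$$
For the classical Thue-Morse sequence, where $q=2$ and $c=1/2$, Gelfond \cite{Gelfond} found the value $\log 3/\log 4$.

The problem is governed by the map $Tx=qx \bmod 1$ and the potential
$$
f_c:=\log\varphi_c,\qquad
\varphi_c(x):=\left|\frac{\sin\pi q(x+c)}{\sin\pi(x+c)}\right|.
$$
Let $\mathcal M_T$ be the set of $T$-invariant Borel probability measures, and put
\begin{equation}\label{eq:beta}
\beta(c):=\sup_{\mu\in\mathcal M_T}\int_\T f_c\,d\mu .
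\end{equation}
A measure $\mu\in\mathcal M_T$ is {\em maximizing} for $f_c$ if it realizes this supremum, and {\em $q$-Sturmian} if it is carried by one of the arcs
$$
C_\lambda:=[\lambda,\lambda+1/q] \bmod 1\qquad(\lambda\in\R).
$$

Our purpose is to give a simple proof of the following theorem.

\medskip
\noindent{\bf Main Theorem} (Fan, Schmeling and Shen \cite{FSS}){\bf .} {\em Let $q\ge2$ be an integer.

{\rm (1)} For every $c$, the function $f_c$ has exactly one maximizing measure $\nu_c$, and $\nu_c$ is $q$-Sturmian.

{\rm (2)} Outside a set of parameters $c$ of Hausdorff dimension zero, $\nu_c$ is carried by a periodic orbit.

{\rm (3)} For every $c$ we have $\gamma(c)=\beta(c)/\log q$ and
$$
\forall x\in\T,\ \forall N\ge1,\qquad |\sigma_N(x)|\le 16q^2N^{\gamma(c)}.
$$}

In \cite{FSS} the constant in (3) is not specified. The value $16q^2$ is a by-product of the argument below, and we have not tried to optimize it.

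\medskip
The proof in \cite{FSS}, the only one we know of, develops methods of Bousch \cite{Bousch} and Jenkinson \cite{Jenkinson}. It first finds an arc $C_\lambda$ and a function $\psi$ such that $f_c+\psi-\psi\circ T$ is constant on $C_\lambda$. The hard part is to show that this function is smaller everywhere else, which is the {\em Sturmian condition}. This is done in \cite[Section 5]{FSS} by estimating the variations of $\psi$, locating the arc, and treating three regions of the circle separately, with inequalities that are checked numerically.

We obtain the Sturmian condition from convexity. The operator
\begin{equation}\label{eq:L}
\cL h(x):=\max_{Ty=x}\varphi_c(y)h(y)
\end{equation}
turns out to preserve the class of functions $h(x)=\|(\cos\pi x,\sin\pi x)\|$, where $\|\cdot\|$ is a norm on $\R^2$, and to have an eigenfunction in this class. The numerator of $\varphi_c$ has constant modulus on each fibre of $T$, so the maximum in \eqref{eq:L} is decided by the quotient
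$$
\frac{h(y)}{|\sin\pi(y+c)|},
$$
which is a convex function of $\cot\pi(y+c)$. Its superlevel sets are therefore arcs. The one of length $1/q$ is the arc we need, and $\psi=\log h$.

Several ingredients are borrowed. The Sturmian condition and the use of a fixed point theorem to construct $\psi$ are due to Bousch \cite{Bousch}. The closest work in spirit is that of Gao \cite{Gao}, who observed that semiconvexity passes from a potential to its calibrated sub-actions, and thereby removed the numerical calculations from Bousch's theorem on the cosine. His criterion concerns Lipschitz potentials with $q=2$ and, as he remarks, does not recover the result of \cite{FSS}. Our eigenfunction is analogous to a Barabanov norm \cite{Barabanov}, and the average in Lemma~\ref{lem:fejer} is Jackson's interpolation polynomial \cite[Chapter X]{Zygmund}, regarded as a function of the position of the nodes. For (2) we keep the plan of \cite{Bousch,FSS}, namely that $c$ is a H\"older function of $\lambda$, and carry it out in a single computation.

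\medskip
Section~\ref{sec:gelfond} reduces (3) to a bound on Birkhoff sums. Section~\ref{sec:max} derives the Main Theorem from the Sturmian condition. Section~\ref{sec:convex}, which contains the new argument, establishes that condition. The classical facts about $q$-Sturmian measures that we use are proved in Appendix~A, so that nothing beyond textbook analysis is assumed.

\section{Gelfond exponent and Birkhoff sums}\label{sec:gelfond}

Let $D(x):=\sum_{j=0}^{q-1}e(jx)$, so that $\varphi_c(x)=|D(x+c)|$. Summing over each digit separately gives $\sigma_{q^n}(x)=\prod_{k=0}^{n-1}D(q^kx+c)$. Hence
\begin{equation}\label{eq:product}
\log|\sigma_{q^n}(x)|=\sum_{k=0}^{n-1}f_c(T^kx).
\end{equation}

\begin{prop}\label{prop:gelfond}
Suppose that the sum in \eqref{eq:product} is at most $n\beta(c)+\log K$ for all $x\in\T$ and $n\ge0$. Then $\gamma(c)=\beta(c)/\log q$, and $\|\sigma_N\|_\infty\le 4qKN^{\gamma(c)}$ for all $N\ge1$.
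\end{prop}

\begin{proof}
Put $\rho=e^{\beta(c)}$. We have
\begin{equation}\label{eq:twosided}
\rho^n\le\|\sigma_{q^n}\|_\infty\le K\rho^n,
\end{equation}
where the lower bound comes from integrating \eqref{eq:product} against invariant measures. Since $\|\sigma_{q^n}\|_2=q^{n/2}$, the upper bound forces $\rho\ge\sqrt q>4/3$.

Let $q^n\le N<q^{n+1}$. The expansion of $N$ in base $q$ splits $[0,N)$ into blocks $[jq^k,(j+1)q^k)$, with fewer than $q$ blocks for each $k\le n$. Such a block contributes to $\sigma_N(x)$ a sum of modulus $|\sigma_{q^k}(x)|$. Therefore
$$
\|\sigma_N\|_\infty\le qK\sum_{k=0}^n\rho^k\le 4qK\rho^n\le 4qKN^{\beta(c)/\log q}.
$$
By the lower bound in \eqref{eq:twosided}, no smaller exponent is possible.
\end{proof}

\section{Sturmian maximization for $f_c$}\label{sec:max}

By Proposition~\ref{prop:sturm} in Appendix A, the arc $C_\lambda$ carries exactly one measure $\fS_\lambda\in\mathcal M_T$. The next theorem, together with Proposition~\ref{prop:gelfond}, gives parts (1) and (3) of the Main Theorem.

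\begin{theorem}\label{thm:max}
For every $c\in[0,1)$ there is $\lambda\in\R$ such that $\nu_c:=\fS_\lambda$ is the only maximizing measure of $f_c$. Moreover,
$$
\forall x\in\T,\ \forall n\ge0,\qquad \sum_{k=0}^{n-1}f_c(T^kx)\le n\beta(c)+\log(4q).
$$
\end{theorem}

\subsection{Sturmian condition}
We use Bousch's notion in the form given to it in \cite{FSS}.

\begin{definition}
The function $f_c$ satisfies the {\em Sturmian condition} for $\lambda$ if there are a Lipschitz function $\psi:\T\to\R$ and a real number $\beta$ such that
\begin{equation}\label{eq:sturm}
f_c+\psi-\psi\circ T\le\beta\ \text{ on }\T,\quad\text{with equality exactly on }C_\lambda.
\end{equation}
\end{definition}

\begin{prop}\label{prop:key}
For every $c\in[0,1)$, the function $f_c$ satisfies the Sturmian condition for some $\lambda\in(-c-1/q,-c)$, with
$$
\max\psi-\min\psi\le\log(4q),\qquad \|\psi'\|_\infty\le 8\pi q.
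$$
\end{prop}

Section~\ref{sec:convex} is devoted to this proposition. For each $c$ we fix one choice $\lambda(c)$, $\psi_c$ of the objects it provides.

\subsection{Proof of Theorem~\ref{thm:max}}
Let $\lambda=\lambda(c)$ and $\mu\in\mathcal M_T$. Integrating \eqref{eq:sturm} gives $\int f_c\,d\mu\le\beta$, with equality if and only if $\mu(C_\lambda)=1$, that is, $\mu=\fS_\lambda$. So $\beta=\beta(c)$, and $\fS_\lambda$ is the only maximizing measure. Summing \eqref{eq:sturm} along an orbit gives
$$
\sum_{k=0}^{n-1}f_c(T^kx)-n\beta(c)\le\psi_c(T^nx)-\psi_c(x)\le\log(4q),
$$
as required. \qed

\subsection{Periodicity of $\nu_c$ for most $c$}
Let $\cE$ be the set of $c\in[0,1)$ for which $\nu_c$ is not carried by a periodic orbit. We prove part (2) of the Main Theorem in a stronger form, which \cite{FSS} records in a remark based on a communication of Bousch.

\begin{theorem}\label{thm:dim}
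The set $\cE$ has upper box dimension zero. In particular, its closure has Hausdorff dimension zero.
\end{theorem}

\begin{lemma}\label{lem:holder}
There is a constant $K_q$ such that, for all $c_1,c_2\in[0,1)$,
$$
|c_1-c_2|\le K_q\,|\lambda(c_1)-\lambda(c_2)|^{1/2}.
$$
\end{lemma}

\begin{proof}
We may assume that $c_1<c_2$ and that $\delta:=|\lambda(c_1)-\lambda(c_2)|\le 1/(2q)$. The two intervals $[\lambda(c_i),\lambda(c_i)+1/q]$ meet in an interval $J$ of length $1/q-\delta\ge1/(2q)$, and both $J+c_1$ and $J+c_2$ lie in $(-1/q,1/q)$. On $(-1/q,1/q)$, the factorization $D(x)=\prod_{k=1}^{q-1}(e(x)-e(k/q))$ gives
$$
f_0''(x)=-\sum_{k=1}^{q-1}\frac{\pi^2}{\sin^2\pi(x-k/q)}\le-\pi^2 .
$$
Put $w=f_{c_1}-f_{c_2}$ and $\chi=\psi_{c_1}-\psi_{c_2}$, and regard $J$ as an arc of $\T$. By this bound and the equality in \eqref{eq:sturm},
$$
\pi^2(c_2-c_1)\le w'=q\,\chi'\circ T-\chi'\qquad\text{a.e. on }J.
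$$

Let $J_0=\T$ and $J_{n+1}=J\cap T^{-1}J_n$, and let $E=\T\setminus T(J)$, a set of measure $q\delta$. Apart from endpoints, $T$ maps $J_{n+1}$ bijectively onto $J_n\setminus E$. Hence $|J_n|\le q^{-n}$ and
$$
\int_{J_{n+1}}w'=\int_{J_n}\chi'-\int_{J_{n+1}}\chi'-\int_{J_n\cap E}\chi'.
$$
We sum over $n\ge0$. The first two terms on the right telescope to $\int_\T\chi'=0$. As $J_1=J$ and $w'\ge0$ on $J$, we obtain
$$
\frac{\pi^2(c_2-c_1)}{2q}\le\sum_{n\ge0}\int_{J_{n+1}}w'
\le\|\chi'\|_\infty\sum_{n\ge0}|J_n\cap E|
\le16\pi q\sum_{n\ge0}\sqrt{q^{-n}\cdot q\delta}.
$$
The last expression is a constant multiple of $\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
By Proposition~\ref{prop:sturm}, the bounded set $\lambda(\cE)$ has upper box dimension zero. By Lemma~\ref{lem:holder}, a cover of $\lambda(\cE)$ by intervals of length $\varepsilon$ yields a cover of $\cE$ by equally many sets of diameter at most $K_q\sqrt\varepsilon$.
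\end{proof}

\section{Convexity implies Sturmian condition}\label{sec:convex}

We now prove Proposition~\ref{prop:key}. We first construct an eigenfunction $h$ of the operator $\cL$ defined in \eqref{eq:L}, and then read off the arc $C_\lambda$ from the shape of $h$. The parameter $c$ is fixed, and we write
$$
\varphi=\varphi_c,\qquad s(x)=|\sin\pi(x+c)|,\qquad u(x)=\cot\pi(x+c).
$$
Thus $\varphi\le q$ and $\varphi(x)s(x)=|\sin\pi q(x+c)|\le1$, and $u$ is a homeomorphism from $\T\setminus\{-c\}$ onto $\R$.

By a {\em binomial} we mean a function $\ell(x)=A+Be(x)$ with $A,B\in\C$. Taking out the factor $e^{\pi i(x+c)}$, we find $a,b\in\C$ such that
\begin{equation}\label{eq:binomial}
|\ell(x)|=|a\cos\pi(x+c)+b\sin\pi(x+c)|=s(x)\,|a\,u(x)+b|,
\end{equation}
the last expression being valid for $x\ne-c$. Note that $|a|=|\ell(-c)|$ and $|b|=|\ell(1/2-c)|$.

We say that $\ell$ {\em supports} a function $h$ at $x_0$ if $|\ell|\le h$ on $\T$ and $|\ell(x_0)|=h(x_0)$. Let $\cN$ be the set of continuous functions $h:\T\to(0,\infty)$ which are supported by a binomial at every point. (These are the functions given by norms in the introduction, but only the present description will be used.)

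\subsection{Averaging over fibres}
We shall use the elementary identity
\begin{equation}\label{eq:fibre}
\frac1q\sum_{Ty=x}e(jy)=
\begin{cases}
e(kx)&\text{if } j=kq,\ k\in\Z,\\
0&\text{if } j\in\Z\setminus q\Z.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:fejer}
Let $\ell$ be a binomial and let $y_0\in\T$.

{\rm (i)} We have $|\ell(-c)|\le\cL|\ell|$ on $\T$.

{\rm (ii)} There is a binomial $\tilde\ell$ such that
$$
|\tilde\ell(Ty_0)|=\varphi(y_0)|\ell(y_0)|\qquad\text{and}\qquad|\tilde\ell|\le\cL|\ell|\ \text{ on }\T.
$$
If $\ell(-c)\ne0$, the last inequality is strict at every point other than $Ty_0$.
\end{lemma}

\begin{proof}
Let $P(y)=D(y+c)\ell(y)$, so that $\cL|\ell|(x)=\max_{Ty=x}|P(y)|$. The frequencies of $P$ lie in $[0,q]$, and the coefficient of $e(y)$ is $e(c)\ell(-c)$. By \eqref{eq:fibre}, for every $x$,
\begin{equation}\label{eq:coefficient}
e(c)\ell(-c)=\frac1q\sum_{Ty=x}P(y)e(-y).
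\end{equation}
This proves (i).

The Fej\'er kernel $F(y)=q^{-2}|D(y-y_0)|^2$ has its frequencies in $(-q,q)$ and constant term $1/q$. By \eqref{eq:fibre}, for every $x$,
\begin{equation}\label{eq:weights}
\sum_{Ty=x}F(y)=1 .
\end{equation}
Define
$$
\tilde\ell(x):=\sum_{Ty=x}F(y)P(y).
$$
The frequencies of $FP$ lie in $(-q,2q)$, where the only multiples of $q$ are $0$ and $q$. So $\tilde\ell$ is a binomial, again by \eqref{eq:fibre}. By \eqref{eq:weights}, $\tilde\ell(x)$ is a convex combination of the values of $P$ on $T^{-1}x$, whence $|\tilde\ell|\le\cL|\ell|$. Since $F(y_0)=1$, we have $\tilde\ell(Ty_0)=P(y_0)$.

If $x\ne Ty_0$, all the weights $F(y)$, $y\in T^{-1}x$, are positive. The equality $|\tilde\ell(x)|=\cL|\ell|(x)$ then forces $P$ to be constant on $T^{-1}x$, and \eqref{eq:coefficient} and \eqref{eq:fibre} give $\ell(-c)=0$.
\end{proof}

\subsection{An eigenfunction of $\cL$}

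\begin{lemma}\label{lem:eigen}
There are $h\in\cN$ and $\rho>1$ such that $\cL h=\rho h$ and $\max h\le4q\min h$. The function $h$ is Lipschitz with constant $2\pi\max h$.
\end{lemma}

\begin{proof}
Let $h\in\cN$ and $x_0\in\T$. Choose $y_0\in T^{-1}x_0$ with $\cL h(x_0)=\varphi(y_0)h(y_0)$, and a binomial $\ell$ supporting $h$ at $y_0$. Lemma~\ref{lem:fejer} (ii) gives a binomial $\tilde\ell$ with
\begin{equation}\label{eq:chain}
|\tilde\ell|\le\cL|\ell|\le\cL h\ \text{ on }\T,\quad\text{with equalities at }x_0.
\end{equation}
By \eqref{eq:weights} with $y_0=-c$, every fibre contains a point where $\varphi\ge\sqrt q$, so
\begin{equation}\label{eq:min}
\min\cL h\ge\sqrt q\,\min h\ge\tfrac43\min h.
\end{equation}
Thus $\cL h\in\cN$. Moreover, with $a,b$ as in \eqref{eq:binomial}, Lemma~\ref{lem:fejer} (i) gives
$$
\cL h(x_0)=\varphi(y_0)|\ell(y_0)|\le q|a|+|b|\le q\min\cL h+\max h.
$$
If $\max h\le4q\min h$, then $\max h\le 3q\min\cL h$ by \eqref{eq:min}, and therefore $\max\cL h\le4q\min\cL h$. So the map $h\mapsto\cL h/\cL h(0)$ sends
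$$
\cN_1:=\{h\in\cN:\ h(0)=1,\ \max h\le4q\min h\}
$$
into itself. It is continuous on $\cN_1$ for the uniform norm.

The set $\cN_1$ contains the constant $1$. It is convex, because a binomial supporting $h$ at $x_0$ can be multiplied by a unimodular constant so that $\ell(x_0)=h(x_0)$, and binomials normalized in this way can be averaged. The coefficients of a binomial supporting $h$ have modulus at most $\max h$. Hence every $h\in\cN$ is Lipschitz with constant $2\pi\max h$, and $\cN_1$ is closed under uniform limits, as one sees by extracting convergent coefficients. By the Arzel\`a--Ascoli theorem, $\cN_1$ is compact.

By Schauder's theorem, a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point. We get $h\in\cN_1$ with $\cL h=\rho h$, and $\rho>1$ by \eqref{eq:min}.
\end{proof}

From now on $h$ and $\rho$ are those of Lemma~\ref{lem:eigen}.

\begin{lemma}\label{lem:convex}
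On $\T\setminus\{-c\}$ we have $h/s=G\circ u$, where $G:\R\to\R$ is convex and is not constant on any nonempty open interval.
\end{lemma}

\begin{proof}
By \eqref{eq:binomial}, $G$ is a supremum of functions $v\mapsto|av+b|$, so it is convex.

Suppose that $h=ms$ on an open arc $I$, for some constant $m>0$. Take $x_0\in I$, and $\ell,\tilde\ell$ as in \eqref{eq:chain}. Write $|\tilde\ell|=s\,|\tilde au+\tilde b|$. Then $|\tilde av+\tilde b|\le\rho m$ for $v\in u(I)$, with equality at the interior point $u(x_0)$. Since $|\tilde av+\tilde b|^2$ is strictly convex unless $\tilde a=0$, it follows that $|\tilde\ell|=\rho ms$ on the whole circle.

The inequalities in \eqref{eq:chain} are then equalities throughout $I$, and Lemma~\ref{lem:fejer} (ii) gives $\ell(-c)=0$. So $|\ell|=|b|s$, where $|b|\le m$ because $|\ell|\le h$ on $I$. As $\varphi s\le1$, we get
$$
\rho ms=|\tilde\ell|\le\cL|\ell|\le m\qquad\text{on }\T.
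$$
At the point $1/2-c$ this contradicts $\rho>1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
The function $g=h/s$ is continuous on $\T\setminus\{-c\}$ and tends to $+\infty$ at $-c$. So $g(\lambda+1/q)-g(\lambda)$ goes from $+\infty$ to $-\infty$ as $\lambda$ runs through $(-c-1/q,-c)$. Choose $\lambda$ in this interval with
$$
g(\lambda)=g(\lambda+1/q)=:m .
$$
The image of $\T\setminus C_\lambda$ under $u$ is a bounded open interval, at both ends of which $G$ equals $m$. By Lemma~\ref{lem:convex}, $G<m$ inside this interval and $G\ge m$ outside it. In other words,
\begin{equation}\label{eq:level}
g<m\ \text{ on }\T\setminus C_\lambda,\qquad g\ge m\ \text{ on }C_\lambda\setminus\{-c\}.
\end{equation}

Let $y\notin C_\lambda$ and $z\in C_\lambda$ satisfy $Ty=Tz$. If $z\ne-c$, then the number $\kappa=|\sin\pi q(z+c)|=|\sin\pi q(y+c)|$ is positive, and \eqref{eq:level} gives
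$$
\varphi(y)h(y)=\kappa g(y)<\kappa g(z)=\varphi(z)h(z).
$$
If $z=-c$, then $\varphi(y)h(y)=0<\varphi(z)h(z)$ as well. Now each fibre of $T$ meets $C_\lambda$ either in a single point or in its two endpoints, at which $\varphi h$ takes the same value. So the maximum of $\varphi h$ over a fibre is attained precisely at its points in $C_\lambda$. Since $\cL h=\rho h$, this says that
$$
\varphi h\le\rho\,h\circ T\ \text{ on }\T,\quad\text{with equality exactly on }C_\lambda.
$$
This is \eqref{eq:sturm} with $\psi=\log h$ and $\beta=\log\rho$. The two bounds on $\psi$ follow from Lemma~\ref{lem:eigen}. \qed

\section{Appendix A: $q$-Sturmian measures}

The facts below are classical, as is the staircase function $\Phi$ in their proof; see Bullett and Sentenac \cite{BS}, Veerman \cite{Veerman} and \cite[Appendix A]{FSS}. We include a direct argument for completeness.

\begin{prop}\label{prop:sturm}
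Every arc $C_\lambda$ carries exactly one measure $\fS_\lambda\in\mathcal M_T$. If $\Gamma$ is the set of $\lambda\in\R$ such that $\fS_\lambda$ is not carried by a periodic orbit, then every bounded subset of $\Gamma$ has upper box dimension zero.
\end{prop}

\begin{proof}
Since $T(C_\lambda)=\T$, the compact forward invariant set $\bigcap_{n\ge0}T^{-n}C_\lambda$ is nonempty, so it carries an invariant probability measure.

Let $\mu\in\mathcal M_T$ be any measure carried by $C_\lambda$. View it as a measure on the real interval $[\lambda,\lambda+1/q]$, and let $Q(t)=\inf\{x:\mu([\lambda,x])>t\}$, $0\le t<1$, be its quantile function. With $\{t\}=t-\lfloor t\rfloor$, the functions
$$
Q_1(t)=Q(\{t\})+\lfloor t\rfloor,\qquad Q_2(t)=qQ(\{t\})+\lfloor t\rfloor
$$
are nondecreasing and right-continuous on $\R$. Both send Lebesgue measure to the $\Z$-periodic lift $\tilde\mu$ of $\mu$; for $Q_2$ this is the invariance of $\mu$. So $\{t:Q_i(t)<x\}$ is a half-line $(-\infty,\theta_i(x))$, and $\theta_i(x')-\theta_i(x)=\tilde\mu([x,x'))$ for $x<x'$. Hence $\theta_1-\theta_2$ is a constant $r$, and $Q_2(t)=Q_1(t+r)$. That is,
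$$
qQ(t)=\lfloor t+r\rfloor+Q(\{t+r\})\qquad(0\le t<1).
$$
By iteration,
\begin{equation}\label{eq:quantile}
\begin{split}
Q(t)&=\sum_{k\ge1}\frac{\lfloor t+kr\rfloor-\lfloor t+(k-1)r\rfloor}{q^k}\\
&=(q-1)\sum_{k\ge1}\frac{\lfloor t+kr\rfloor}{q^{k+1}}.
\end{split}
\end{equation}
Define
$$
\Phi(r):=(q-1)\sum_{k\ge1}\frac{\lfloor kr\rfloor}{q^{k+1}}.
$$
Then $Q(0)=\Phi(r)$, and the left limits satisfy $Q(1-)=\Phi(r-)+1/q$. Since $\lambda\le Q\le\lambda+1/q$, we get
$$
\Phi(r-)\le\lambda\le\Phi(r).
$$
The function $\Phi$ is strictly increasing, so $\lambda$ determines $r$. By \eqref{eq:quantile} it determines $Q$, hence $\mu$. This proves uniqueness.

If $r$ is rational, then $Q$ takes finitely many values. The support of $\mu$ is then finite and forward invariant, so it contains a periodic orbit, which carries $\mu$ by uniqueness. If $r$ is irrational, then $\Phi$ is continuous at $r$, and $\lambda=\Phi(r)$. Thus $\Gamma\subset\Phi(\R)$. As $\Phi(r)\to\pm\infty$ when $r\to\pm\infty$, a bounded subset of $\Gamma$ lies in $\Phi([-M,M])$ for some $M$. On $[-M,M]$, the $n$-th partial sum of the series defining $\Phi$ has $O(n^2)$ jumps, and the remainder is $O(nq^{-n})$. So $\Phi([-M,M])$ is covered by $O(n^2)$ intervals of length $O(nq^{-n})$, and its upper box dimension is zero.
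\end{proof}

\begin{thebibliography}{9}

\bibitem{Barabanov}
N.~E. Barabanov.
\newblock Lyapunov indicator of discrete inclusions. I.
\newblock {\em Automat. Remote Control}, 49(2):152--157, 1988.

\bibitem{Bousch}
Thierry Bousch.
\newblock Le poisson n'a pas d'ar\^etes.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 36(4):489--508, 2000.

\bibitem{BS}
Shaun Bullett and Pierrette Sentenac.
\newblock Ordered orbits of the shift, square roots, and the devil's staircase.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 115(3):451--481, 1994.

\bibitem{FSS}
Aihua Fan, J\"org Schmeling, and Weixiao Shen.
\newblock $L^\infty$-estimation of generalized Thue-Morse trigonometric polynomials and ergodic maximization.
\newblock {\em Discrete Contin. Dyn. Syst.}, 41(1):297--327, 2021.
\newblock Section numbers refer to arXiv:1903.09425.

\bibitem{Gao}
Rui Gao.
\newblock Regularity of calibrated sub-actions for circle expanding maps and Sturmian optimization.
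\newblock arXiv:2105.10767, 2021.

\bibitem{Gelfond}
A.~O. Gel'fond.
\newblock Sur les nombres qui ont des propri\'et\'es additives et multiplicatives donn\'ees.
\newblock {\em Acta Arith.}, 13:259--265, 1967/1968.

\bibitem{Jenkinson}
Oliver Jenkinson.
\newblock Optimization and majorization of invariant measures.
\newblock {\em Electron. Res. Announc. Amer. Math. Soc.}, 13:1--12, 2007.

\bibitem{Veerman}
J.~J.~P. Veerman.
\newblock Irrational rotation numbers.
\newblock {\em Nonlinearity}, 2(3):419--428, 1989.

\bibitem{Zygmund}
Antoni Zygmund.
\newblock {\em Trigonometric Series}, volume II.
\newblock Cambridge University Press, second edition, 1959.

\end{thebibliography}

\end{document}
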